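\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,cite}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\S}{{\mathbb S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\DeclareMathOperator*{\osc}{osc}

\title{Nonlocal critical problems in noncontractible sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Dirichlet problem for $(-\Delta_p)^su=u^{p^*-1}$, where $p^*=Np/(N-ps)$. We prove that if $p(N+ps)\le 2N$, it has a positive solution in every smooth bounded open set which is not contractible. No homological hypothesis is needed, so this answers, for these operators, the analogue of a question of Brezis. The solution has less energy than two bubbles and is a strong limit of solutions of the nearly critical problem. The threshold is sharp: if $p\le 2$ and $p(N+ps)>2N$, there is no positive solution in the union of two distant balls.
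\end{abstract}

\maketitle

\section{Introduction and main results}

Let $s\in(0,1)$, $p>1$, $N>ps$, and let $\Omega\subset\R^N$ be a nonempty bounded open set of class $C^{1,1}$, not necessarily connected. For small $\eps\ge0$ we deal with the problem
\begin{equation}\label{prob}
\begin{cases}
(-\Delta_p)^su=u^{p^*-1-\eps},\quad u>0&\text{in $\Omega$},\\
u=0&\text{in $\R^N\setminus\Omega$},
\end{cases}
\qquad p^*=\frac{Np}{N-ps}.
\end{equation}
Its solutions are the positive critical points on $W^{s,p}_0(\Omega)$ of
\[
I_\eps(u)=\frac1p[u]^p-\frac1{p^*-\eps}\int_\Omega|u|^{p^*-\eps}dx,\qquad
[u]^p=\int_{\R^{2N}}\frac{|u(x)-u(y)|^p}{|x-y|^{N+ps}}\,dx\,dy,
\]
and $(-\Delta_p)^s$ is the differential of $[\,\cdot\,]^p/p$. We write $\S$ for the best constant in $\S|u|_{p^*}^p\le[u]^p$.

For $\eps>0$ the problem is compact, and one would like to solve the critical problem by letting $\eps\to0$. Mosconi and Squassina \cite{MS} showed that this cannot be done with ground states, which concentrate at a point. They also proved an alternative for solutions whose energies tend to a level in
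\begin{equation}\label{window}
\Big(\frac sN\S^{\frac N{ps}},\ 2\frac sN\S^{\frac N{ps}}\Big):
\end{equation}
a subsequence either concentrates at one point or converges strongly to a solution of the critical problem. Here we ask for which sets $\Omega$ the second possibility occurs.

For the Laplacian, Pohozaev's identity excludes solutions in star-shaped domains. Coron \cite{Co} found a solution when $\Omega$ has a small hole, and Bahri and Coron \cite{BC} found one whenever $H_d(\Omega;\mathbb Z_2)\ne0$ for some $d\ge1$. In dimension three this covers all smooth noncontractible domains. Whether noncontractibility is enough in every dimension is a question going back to Brezis \cite{Br}, and to our knowledge it is still open. The method of \cite{BC} is homological, as are its recent versions such as \cite{RRY}. It says nothing about acyclic noncontractible domains, for instance a regular neighbourhood in $\R^5$ of a two-dimensional spine of the punctured Poincar\'e sphere.

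Coron's theorem was extended to the $p$-Laplacian in \cite{MeSS} and to the fractional Laplacian in \cite{SSS}, and a fractional version of \cite{BC} with $p=2$ is given in \cite{ACH}. See also \cite{DIS} for the blow-up analysis of \eqref{prob} when $p=2$. These works use the explicit classification of the positive entire solutions. No such description is available when $s<1$ and $p\ne2$, so the profile decomposition of \cite{BSY} does not give the Palais--Smale condition in \eqref{window}. For these operators a Pohozaev identity \cite{O} and the subcritical Liouville theorem \cite{WX} have been obtained very recently.

Our results involve the exponent
\[
p_c=\frac{4}{1+\sqrt{1+8s/N}}\in(1,2),\qquad\text{the positive root of }\ p(N+ps)=2N.
\]
Note that $p_c\to2$ as $s/N\to0$.

\begin{theorem}[Noncontractible sets]\label{main}
Let $1<p\le p_c$ and suppose that $\Omega$ is not contractible. Then \eqref{prob} with $\eps=0$ has a solution with energy in \eqref{window}. More precisely, for all small $\eps>0$ there is a solution $u_\eps$ of \eqref{prob} such that every sequence $u_{\eps_n}$, $\eps_n\to0$, has a subsequence converging strongly in $W^{s,p}_0(\Omega)$ to such a solution.
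\end{theorem}

\begin{theorem}[Sharpness]\label{sharp}
Let $p_c<p\le2$. There is $R_0=R_0(N,s,p)$ such that, if $\Omega$ is the union of two unit balls whose centers are at distance $R\ge R_0$, then \eqref{prob} with $\eps=0$ has no solution.
\end{theorem}

Thus, for $1<p\le2$, the critical problem is solvable in every bounded noncontractible $C^{1,1}$ open set if and only if $p\le p_c$. We do not settle the case of connected sets when $p>p_c$, nor the original question for the Laplacian.

In place of a classification of the entire solutions we use an a priori bound. Given $\eta\in(0,1/2]$, we call $f\in C([0,\infty))\cap C^1((0,\infty))$ {\em $\eta$-admissible} if, with $F(t)=\int_0^tf$,
\begin{equation}\label{adm}
|f(t)-t^{p^*-1}|+|tf'(t)-(p^*-1)t^{p^*-1}|\le\eta\,t^{p^*-1},\qquad p^*F(t)\le tf(t)\qquad\text{for all $t>0$}.
\end{equation}

\begin{theorem}[A priori bound]\label{apriori}
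Let $1<p\le2$ and $\Lambda<2\S^{\frac N{ps}}$. There are $\eta_0,C_0>0$, depending on $N,s,p,\Omega,\Lambda$, with the following property. If $f$ is $\eta_0$-admissible and $0\le u\in W^{s,p}_0(\Omega)$ satisfies $(-\Delta_p)^su=f(u)$ in $\Omega$ and $[u]^p\le\Lambda$, then $u\le C_0$.
\end{theorem}

We briefly describe the proofs. Confining a bubble of scale $\lambda$ to $\Omega$ costs an energy of order $\lambda^{(N-ps)/(p-1)}$, see \cite{MPSY}. The tails of two bubbles interact at this same order, which is why many bubbles are needed in \cite{BC}. For a nonlocal energy, however, the two {\em cores} also interact directly, at order $\lambda^{N+ps}$. This term prevails when $p<p_c$, and for $p=p_c$ the interaction prevails by a logarithm. Coron's cone \cite{Co} then lies strictly below the energy of two bubbles in {\em every} open set.

It remains to prevent concentration along unknown entire solutions with energy in \eqref{window}. To do so we add a penalization which favours concentration. It makes the equation slightly supercritical, in the sense of \eqref{adm}, and Theorem \ref{apriori} shows that it is inactive at the critical points we find. That theorem is a nonlinear, nonlocal relative of the nonexistence of single-peak supercritical solutions in \cite{BEGR}. To prove it we compare a solution with the whole-space potential of its truncated source, a device we take from \cite{WX}. We show that their difference is asymptotically a positive constant near the peak, by an oscillation argument in the style of \cite{Si}, and this contradicts scale invariance. Theorem \ref{sharp} follows from a one-sided Pohozaev inequality, which we prove directly; compare \cite{O}.

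\vskip4pt
\noindent{\em Structure of the paper.} Section 2 collects the notation, the known results we use, and three lemmas on inner variations. Theorem \ref{apriori} is proved in Section 3, Theorem \ref{main} in Section 4 and Theorem \ref{sharp} in Section 5.

\section{Preliminaries}

\subsection{Notation}
We write $A=(-\Delta_p)^s$ and
\[
q=p^*,\qquad \alpha=\frac{N-ps}p,\qquad\beta=\frac{N-ps}{p-1},\qquad\kappa=\frac{ps}{p-1}.
\]
Then $\beta>\alpha$, $\alpha q=N$, $\alpha(q-p)=ps$, $\beta(q-1)=N+\kappa$, and
\begin{equation}\label{pc}
p\le p_c\iff\beta\ge N+ps\iff p/2\ge N/\beta.
\end{equation}
We let $|u|_r$ be the norm of $L^r(\R^N)$, $u_\pm=\max\{\pm u,0\}$ and $t^{r-1}=|t|^{r-2}t$. Suprema and infima of measurable functions are essential ones. The letters $c,C$ denote positive constants which may change from line to line, and $a\simeq b$ means $cb\le a\le Cb$. Setting $\bar u(x,y)=u(x)-u(y)$ and $d\mu=|x-y|^{-N-ps}dx\,dy$, we have
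\[
\langle Au,\varphi\rangle=\int_{\R^{2N}}\bar u^{\,p-1}\bar\varphi\,d\mu.
\]
For $r>1$ we put
\begin{equation}\label{breg}
b_r(a,b)=\frac{|a|^r}r-\frac{|b|^r}r-b^{r-1}(a-b)\simeq(|a|+|b|)^{r-2}(a-b)^2,
\end{equation}
\[
\mathcal B(w,u)=\int_{\R^{2N}}b_p(\bar w,\bar u)\,d\mu=\frac{[w]^p-[u]^p}p-\langle Au,w-u\rangle.
\]

\subsection{Functional analytic framework}
For $D$ open, $W^{s,p}_0(D)$ is the space of $u\in L^q(\R^N)$ with $[u]<\infty$ and $u=0$ a.e.\ in $D^c$. Equations and inequalities in $D$ are tested with functions in this space. If $D$ is $\R^N$ or a half-space, $C_c^\infty(D)$ is dense in it.

Let $u_n$ be bounded in $W^{s,p}_0(\R^N)$ and $u_n\to u$ a.e. Then $\bar u_n^{\,p-1}\to\bar u^{\,p-1}$ weakly in $L^{p'}(d\mu)$, so that $\langle Au_n,\varphi\rangle\to\langle Au,\varphi\rangle$. Moreover, by the Brezis--Lieb lemma,
\begin{equation}\label{BL}
[u_n]^p=[u]^p+[u_n-u]^p+o(1),\qquad|u_n|_q^q=|u|_q^q+|u_n-u|_q^q+o(1).
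\end{equation}
We will use the following known results.

\vskip3pt\noindent{\em Maximum principles.} Let $D$ be bounded, $k\ge0$ and $u,w\in W^{s,p}_0(\R^N)$. If $Au\le Aw$ in $D$ and $u\le w+k$ in $D^c$, then $u\le w+k$, as is seen by testing with $(u-w-k)_+$. For any open $D$, connected or not, a nonzero $0\le u\in W^{s,p}_0(D)$ with $Au\ge0$ in $D$ is positive in $D$ \cite[Lemma 2.3]{MS}.

\vskip3pt\noindent{\em Extremals} \cite{BMS}. There is a radially decreasing $U$ with
\begin{equation}\label{U}
[U]^p=|U|_q^q=\S^{\frac N{ps}},\qquad U(x)\simeq(1+|x|)^{-\beta}.
\end{equation}

\vskip3pt\noindent{\em Concentration-compactness} \cite[Theorem 2.5]{MS}. If $u_n\rightharpoonup u$ in $W^{s,p}_0(\Omega)$, then along a subsequence $|u_n|^q\rightharpoonup|u|^q+\sum_j\nu_j\delta_{x_j}$ as measures, and
\begin{equation}\label{CC}
\liminf_n\,[u_n]^p\ge\S\Big(|u|_q^p+\sum_j\nu_j^{p/q}\Big).
\end{equation}

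\vskip3pt\noindent{\em Regularity.} A solution $u\in W^{s,p}_0(\Omega)$ of $Au=f(u)$, with $f$ continuous and $|f(t)|\le C(1+|t|^{q-1})$, is bounded \cite{CMS}. Let $p\le2$ and fix $\gamma$ with $s<\gamma<\min\{1,\kappa\}$. If $u\in W^{s,p}_0(\R^N)$ satisfies
\begin{equation}\label{hyp}
|u|\le L\ \text{ and }\ |Au|\le L\ \text{ in $B_4$},\qquad\int_{\R^N}\frac{|u|^{p-1}}{(1+|y|)^{N+ps}}\,dy\le L,
\end{equation}
then $\|u\|_{C^\gamma(B_3)}\le C(N,s,p,L)$. See \cite{GL} for $p<2$ and \cite{BLS} for $p=2$.

\vskip3pt\noindent{\em Potentials.} For $g\ge0$ bounded with compact support, let $\mathcal Pg\in W^{s,p}_0(\R^N)$ be the solution of $Az=g$ in $\R^N$. It is the minimizer of $[w]^p/p-\int gw$. The Wolff potential estimates of \cite{KMS}, proved for all $p$ in \cite{KLL}, give
\begin{equation}\label{wolff}
\mathcal Pg(x)\simeq\int_0^\infty\Big(\rho^{ps-N}\int_{B_\rho(x)}g\,dy\Big)^{\frac1{p-1}}\frac{d\rho}\rho.
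\end{equation}
See the proof of \cite[Lemma 2.6]{WX} for the passage from the local to the global estimate.

\vskip3pt\noindent{\em Lower bounds.} Let $0\le u\in W^{s,p}_0(\R^N)$ satisfy $Au\ge0$ in $B_\rho(y)$, and let $0<r<N/\beta$. Then
\begin{equation}\label{hopf}
u(x)\ge c\Big(\rho^{-N}\int_{B_{\rho/2}(y)}u^r\Big)^{1/r}\Big(1-\frac{|x-y|}\rho\Big)^s\qquad\text{in $B_\rho(y)$},
\end{equation}
with $c=c(N,s,p,r)$. Indeed, take $y=0$ and $\rho=1$. The weak Harnack inequality \cite{DKP} gives $\inf_{B_{1/2}}u\ge c(\int_{B_{1/2}}u^r)^{1/r}$. The radial solution $\psi\in W_0^{s,p}(B_1)$ of $A\psi=\mathbf 1_{B_{1/2}}$ is continuous \cite{IMS}, and $\psi\ge c(1-|x|)^s$ by the Hopf lemma \cite{DQ}. Finally $u\ge(\inf_{B_{1/2}}u)\,\psi/|\psi|_\infty$ by comparison in $B_1\setminus\overline B_{1/2}$.

\subsection{Inner variations}
In this subsection $1<p\le2$. The first lemma is a difference quotient argument in the spirit of \cite{Sa}.

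\begin{lemma}\label{grad}
Let $u\ge0$ satisfy \eqref{hyp} and $Au=f(u)$ in $B_4$, where $f$ is $L$-Lipschitz on an interval containing $u(B_4)$. Then $\int_{B_1}|\nabla u|^2\le C(N,s,p,L)$.
\end{lemma}

\begin{proof}
Fix a unit vector $e$ and $\zeta\in C_c^\infty(B_2)$ with $\zeta=1$ in $B_{3/2}$. For small $t$ let $\Psi_t(x)=x+t\zeta(x)e$, $u_t=u\circ\Psi_t^{-1}$ and $w_t=u_t-u\in W^{s,p}_0(B_2)$. Then $[u_t]^p=\int|\bar u|^pK_t\,dx\,dy$, where
\[
K_t(x,y)=\frac{(1+t\partial_e\zeta(x))(1+t\partial_e\zeta(y))}{|\Psi_t(x)-\Psi_t(y)|^{N+ps}}.
\]
The kernel $K_t+K_{-t}-2K_0$ is bounded in modulus by $Ct^2K_0$ and vanishes if $x,y\notin B_2$. For $y\notin B_3$ its integral over $x\in B_2$ is zero, since $\Psi_t(B_2)=B_2$. On $B_2\times B_3^c$ we may therefore replace $|\bar u|^p$ by $|\bar u|^p-u(y)^p=O(1+u(y)^{p-1})$. On $B_3\times B_3$ we use the $C^\gamma$ bound and $\gamma>s$. This gives
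\[
[u_t]^p+[u_{-t}]^p-2[u]^p\le Ct^2.
\]
If $F'=f$, a change of variables shows that $\int_{B_2}\big(F(u_t)+F(u_{-t})-2F(u)\big)=0$. Hence, with $Y=|w_t|_2^2+|w_{-t}|_2^2$, we have $\langle Au,w_t+w_{-t}\rangle=\int f(u)(w_t+w_{-t})\ge-CY$. Since $p\le2$ and $u$ is bounded in $B_3$, \eqref{breg} yields
\[
c\int_{B_3\times B_3}(\bar w_t^2+\bar w_{-t}^2)\,d\mu\le\mathcal B(u_t,u)+\mathcal B(u_{-t},u)\le C(t^2+Y).
\]
Let $j_\rho$ be a mollifier of radius $\rho<1$. Then $|w_t-j_\rho*w_t|_2^2\le C\rho^{ps}\int_{B_3\times B_3}\bar w_t^2\,d\mu$, while a change of variables gives $|j_\rho*w_t|_2\le C_\rho|t|$. Thus $Y\le C\rho^{ps}(t^2+Y)+C_\rho t^2$, and choosing $\rho$ small we get $Y\le Ct^2$. Since $u_t=u(\cdot-te)$ in $B_1$, the claim follows.
\end{proof}

We next consider two kinds of sets $D$, and for $u\in W^{s,p}_0(D)$ a variation $u_t$, $0<t<1/2$:
\begin{itemize}
\item[(a)] $D=\{x_N>0\}$ and $u_t(x)=u(x-te_N)$;
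\item[(b)] $D=B_1(a_1)\cup B_1(a_2)$ with $|a_1-a_2|\ge4$. Writing $u=\sum_iu^{(i)}(\cdot-a_i)$ with $u^{(i)}=0$ outside $B_1$, we set $u_t(x)=(1-t)^{-\alpha}\sum_iu^{(i)}\big(\frac{x-a_i}{1-t}\big)$.
\end{itemize}

\begin{lemma}\label{inward}
In both cases, let $u\in W^{s,p}_0(D)$ be a positive solution of $Au=u^{q-1}$ in $D$ with $u\le C(1+|x|)^{-\beta}$, and let ${\rm d}(x)=\dist(x,D^c)$. Then, with $c=c(N,s,p)$,
\[
c\int_{\{0<{\rm d}<t\}}\frac{u^p}{{\rm d}^{ps}}\,dx\le[u_t]^p-[u]^p+O(t^2)\qquad\text{as $t\downarrow0$}.
\]
\end{lemma}

\begin{proof}
We have $u_t\in W^{s,p}_0(D)$ and $|u_t|_q=|u|_q$. Testing the equation with $u_t-u$, we get
\[
\frac{[u_t]^p-[u]^p}p=\mathcal B(u_t,u)-\int_Db_q(u_t,u)\,dx.
\]
Keeping only the pairs in $D\times D^c$, we find $\mathcal B(u_t,u)\ge2c_1\int_Db_p(u_t,u)\,{\rm d}^{-ps}$, with $c_1=c_1(N,s,p)$. By \eqref{breg}, $b_q(u_t,u)\le C(u+u_t)^{q-p}b_p(u_t,u)$. Since $\beta(q-p)>ps$, there is a compact set $Q\subset D$, independent of $t$, outside which $b_q(u_t,u)\le c_1b_p(u_t,u)\,{\rm d}^{-ps}$. Near $Q$ the function $u$ is continuous, positive and, by Lemma \ref{grad}, of class $W^{1,2}$. Hence $\int_Qb_q(u_t,u)=O(t^2)$. To conclude, observe that on $\{{\rm d}<t\}$ we have $u_t=0$ and $b_p(0,u)=(1-1/p)u^p$.
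\end{proof}

\begin{lemma}\label{half}
Let $D$ be a half-space and let $u\in W^{s,p}_0(D)$ solve $Au=u^{q-1}$ in $D$, with $0\le u\le C(1+|x|)^{-\beta}$. Then $u=0$.
\end{lemma}

\begin{proof}
Otherwise $u>0$ in $D=\{x_N>0\}$. Applying \eqref{hopf} in the balls $B_1((x',1))$ we get $u\ge c\,x_N^s$ for $|x'|\le1$, $0<x_N<1$. Since $[u_t]=[u]$, Lemma \ref{inward} gives $ct\le O(t^2)$, which is absurd.
\end{proof}

\section{Limiting behaviour for $\eta\to0$}

In this section $1<p\le2$, and we suppose that Theorem \ref{apriori} is false. There are then nonnegative solutions $u_n$, with $\eta_n$-admissible nonlinearities, such that $\eta_n\to0$, $[u_n]^p\le\Lambda$ and $M_n=|u_n|_\infty\to\infty$. Choose $x_n\in\Omega$ with $u_n(x_n)\ge M_n/2$ and set
\[
v_n(x)=M_n^{-1}u_n(x_n+M_n^{-1/\alpha}x),\qquad\Omega_n=M_n^{1/\alpha}(\Omega-x_n),\qquad d_n=\dist(0,\Omega_n^c).
\]
Condition \eqref{adm} is invariant under $f\mapsto M^{1-q}f(M\,\cdot)$. Hence, for some $\eta_n$-admissible $f_n$,
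\[
Av_n=f_n(v_n)\ \text{ in $\Omega_n$},\qquad0\le v_n\le1,\qquad v_n(0)\ge1/2,\qquad[v_n]^p\le\Lambda.
\]
We pass to subsequences freely, take $n$ large, and often omit the index $n$. All constants are independent of $n$.

\begin{lemma}\label{decay}
We have $v_n\le C(1+|x|)^{-\beta}$, $\int_{B_C}v_n^q\ge c$ and $d_n\to\infty$.
\end{lemma}

\begin{proof}
By comparison $v\le\mathcal P(f(v))$, so that
\begin{equation}\label{w1}
v(x)\le C\int_0^\infty\Big(\rho^{ps-N}\int_{B_\rho(x)}v^{q-1}\Big)^{\frac1{p-1}}\frac{d\rho}\rho\qquad\text{for $x\in\Omega_n$}.
\end{equation}
The radii $\rho<1/L$ contribute at most $CL^{-\kappa}$, because $v\le1$. The radii $\rho>L$ contribute at most $CL^{-\alpha}$, by H\"older's inequality. So for each $a>0$ there are $L_a,c_a>0$ such that
\begin{equation}\label{mass}
v(x)\ge a\quad\Longrightarrow\quad\int_{B_{L_a}(x)}v^q\ge c_a.
\end{equation}
For $x=0$ this is the second assertion.

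\vskip2pt\noindent{\em Step 1: strong convergence.} We may assume that $v_n\to V$ weakly and a.e., and that $\Omega_n$ converges locally to a set $D$. This set is $\R^N$ if $d_n\to\infty$, and a half-space otherwise. Then $V\in W^{s,p}_0(D)$ solves $AV=V^{q-1}$ in $D$, and $V\ne0$ by \eqref{mass}. Hence $[V]^p=|V|_q^q\ge\S^{N/ps}$. Since $[v_n]^p=|v_n|_q^q+o(1)$, \eqref{BL} gives
\[
[v_n-V]^p=|v_n-V|_q^q+o(1),\qquad\limsup_n\,[v_n-V]^p\le\Lambda-\S^{\frac N{ps}}<\S^{\frac N{ps}}.
\]
By Sobolev's inequality, $v_n\to V$ strongly.

\vskip2pt\noindent{\em Step 2: $\int v^{q-1}\le C$} (compare \cite{BMS}). Let $a(t)=\int\min\{v,t\}^q$ and $m(t)=\int_{\{v>t\}}v^{q-1}$. Testing with $\min\{v,t\}$ gives $\S a(t)^{p/q}\le2a(t)+2tm(t)$. By Step 1, $a(t)\to0$ as $t\to0$, uniformly in $n$. So there is $t_0>0$ such that, for $t\le t_0$,
\[
a(t)^{p/q}\le Ctm(t),\qquad m(t/2)-m(t)\le\frac{2a(t)}t\le Ca(t)^{1-p/q}m(t).
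\]
Decreasing $t_0$, we get $m(t/2)\le\sqrt2\,m(t)$. Since $m(t_0)\le C/t_0$, it follows that $m(t)\le Ct^{-1/2}$, and then that $a(t)^{p/q}\le Ct^{1/2}$. Therefore $m(t/2)\le(1+Ct^{(q-p)/2p})m(t)$, and iteration shows that $m$ is bounded.

\vskip2pt\noindent{\em Step 3: conclusion.} Choose $x\in\Omega_n$ at which $(1+|x|)^\beta v(x)$ is at least half of its supremum, and let $\ell=v(x)$. Then $v\le C\ell$ in $B_{|x|/2}(x)$. We may suppose $|x|\ge1$. By \eqref{w1} and Step 2,
\[
\ell\le C\ell\,(\ell^{1/\alpha}\rho)^\kappa+C\rho^{-\beta}\qquad\text{for $0<\rho\le|x|/2$}.
\]
Taking $\rho=\min\{|x|/2,c\,\ell^{-1/\alpha}\}$ with $c$ small, we obtain $\ell\le C\rho^{-\beta}$. So either $\ell\le C|x|^{-\beta}$ or $\ell\le C\ell^{\beta/\alpha}$. In the second case $\ell\ge c$, and then $|x|\le C$ by \eqref{mass} and Step 1. In both cases $(1+|x|)^\beta\ell\le C$, which is the first assertion. The same bound holds for $V$, so $D$ is not a half-space by Lemma \ref{half}.
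\end{proof}

If $0\le g\le C(1+|x|)^{-N-\kappa}$ has compact support and $\int_{B_C}g\ge c$, then \eqref{wolff} gives
\begin{equation}\label{pot}
\mathcal Pg\simeq(1+|x|)^{-\beta}.
\end{equation}
By Lemma \ref{decay} this applies to $f(v)$. In particular $\mathcal P(f(v))\le Cd^{-\beta}$ in $\Omega_n^c$, and comparison yields $v\ge\mathcal P(f(v))-Cd^{-\beta}$. We can thus fix $\theta\in(0,1/4)$ such that
\begin{equation}\label{two}
v\simeq(1+|x|)^{-\beta}\quad\text{in $B_{4R}$},\qquad R:=\theta d.
\end{equation}
Let $x\in B_{2R}$ and $\rho=(1+|x|)/8$. The function $\rho^\beta v(x+\rho\,\cdot)$ lies between two positive constants in $B_4$, where it solves the equation with nonlinearity $t\mapsto\rho^Nf(\rho^{-\beta}t)$. By \eqref{adm} and $v^{p-1}\le C|y|^{ps-N}$, it satisfies the hypotheses of Lemma \ref{grad} with $L\le C$. Scaling back,
\begin{equation}\label{reg}
|v(x)-v(y)|\le C\rho^{-\beta-\gamma}|x-y|^\gamma\ \text{ for $y\in B_\rho(x)$},\qquad\int_{B_\rho(x)}|\nabla v|^2\le C\rho^{N-2\beta-2}.
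\end{equation}
Fix a radially nonincreasing $\chi_0\in C_c^\infty(B_2)$ with $\chi_0=1$ in $B_1$, and define
\[
\chi=\chi_0(\cdot/R),\qquad g=\chi f(v),\qquad z=\mathcal Pg,\qquad h=z-v.
\]
Then $z$ satisfies \eqref{pot}. Moreover $g\in W^{1,2}(\R^N)$, and \eqref{adm}, \eqref{two} and \eqref{reg} give
\begin{equation}\label{gtail}
\int_{\{|x|\ge L\}}\big(g+|x||\nabla g|\big)\,dx\le C(1+L)^{-\kappa}\qquad\text{for all $L\ge0$}.
\end{equation}

\begin{lemma}\label{hbound}
We have $0\le h\le Cd^{-\beta}$ in $\R^N$. Moreover $h\ge cd^{-\beta}$ on a subset of $B_{2d}\setminus B_d$ of measure at least $cd^N$.
\end{lemma}

\begin{proof}
The upper bound follows by comparison, since $Az\le Av$ in $\Omega_n$. Take $\xi\in\partial\Omega_n$ with $|\xi|=d$. As $\Omega$ is bounded and $C^{1,1}$, the set $E_\rho=B_\rho(\xi)\setminus\Omega_n$ has measure at least $c\rho^N$ for every $\rho>0$. On $E_d$ we have $h=z\ge cd^{-\beta}$, which is the last assertion.

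Let $\varphi=(v-z)_+\in W^{s,p}_0(\Omega_n)$. Then
\begin{equation}\label{cmp}
\int_{\R^{2N}}(\bar v^{\,p-1}-\bar z^{\,p-1})\bar\varphi\,d\mu=\int(1-\chi)f(v)\varphi\le CR^{-\kappa}\int_{\{|x|>R\}}\frac{\varphi}{|x|^N}\,dx,
\end{equation}
and the integrand on the left is nonnegative. Suppose that $\varphi(x)>0$, $|x|>R$ and $y\in E_{|x|}$. Then $|y|\le C|x|$, so that $z(y)\ge cz(x)$, and
\[
\bar v^{\,p-1}-\bar z^{\,p-1}\ge z(x)^{p-1}-(z(x)-z(y))^{p-1}\ge c|x|^{ps-N}.
\]
The left-hand side of \eqref{cmp} is thus at least $c\int_{\{|x|>R\}}\varphi|x|^{-N}$. Since $R\to\infty$, both sides of \eqref{cmp} vanish for large $n$. But the integrand on the left is positive on $\{\varphi>0\}\times\Omega_n^c$, so $\varphi=0$.
\end{proof}

The function $h$ solves a linear equation whose kernel is singular where $\bar v$ and $\bar z$ vanish. We avoid this difficulty by using a barrier which is a function of $v$.

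\begin{lemma}\label{growth}
There are $K\ge2$ and $\theta'>0$ with the following property. Let $1\le r\le\theta'd$, $0\le k\le|h|_\infty$ and $\sigma\in\{-1,1\}$, and suppose that $w=\sigma(h-k)$ is nonnegative in $B_{Kr}$. Then $Kr\le R$ and
\[
\inf_{B_r}w\ge c\,T(w_+)-C\,T(w_-),\qquad\text{where }\ T(w)=r^{ps}\int_{\{|y|>Kr\}}\frac{w(y)}{|y|^{N+ps}}\,dy.
\]
\end{lemma}

\begin{proof}
By \eqref{two} and Lemma \ref{decay} we can choose successively $\ell=c\,r^{-\beta}$, $K$ and $\theta'$ so that
\[
v\ge4\ell\ \text{ in $B_r$},\qquad v\le\ell/2\ \text{ outside $B_{Kr/2}$},\qquad Kr\le R,\qquad|h|_\infty\le\ell/4.
\]
Let $\phi$ be smooth, with $\phi=0$ on $(-\infty,\ell]$, $\phi=1$ on $[2\ell,\infty)$, $0\le\phi'\le2/\ell$ and $|\phi''|\le C/\ell^2$. For $0<\tau\le|h|_\infty$ set
\[
\Phi(t)=t+\sigma\tau\phi(t),\qquad\psi=\tau\phi(v)-w=\sigma(\Phi(v)+k-z),\qquad\varphi=(\tau\phi(v)-w_+)_+.
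\]
Then $1/2\le\Phi'\le3/2$. The function $\varphi\in W^{s,p}_0(B_{Kr/2})$ is bounded, vanishes where $v\le\ell$, and equals $\psi_+$ in $B_{Kr}$. We estimate from both sides the quantity
\[
X=\sigma\langle A\Phi(v)-Az,\varphi\rangle=\int_{\R^{2N}}\sigma\Big(\overline{\Phi(v)}^{\,p-1}-\bar z^{\,p-1}\Big)\bar\varphi\,d\mu.
\]

\noindent{\em Lower bound.} The factor multiplying $\bar\varphi$ has the sign of $\bar\psi$, so the integrand is nonnegative on $B_{Kr}\times B_{Kr}$. Let $\varphi(x)>0$ and $|y|\ge Kr$. Then $v(x)/2\le\bar v\le v(x)$, and both $\overline{\Phi(v)}$ and $\bar z$ differ from $\bar v$ by at most $v(x)/4$. By the mean value theorem the factor equals $a(x,y)\bar\psi$, with $a(x,y)\simeq v(x)^{p-2}$. Since $\bar\psi=\varphi(x)+w(y)\ge w(y)$ and $|x-y|\simeq|y|$, we obtain
\begin{equation}\label{Xlow}
X\ge\big(c_1T(w_+)-C_1T(w_-)\big)\,r^{-ps}\int v^{p-2}\varphi\,dx.
\end{equation}

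\noindent{\em Upper bound.} Test the equation for $v$ with $\Phi'(v)^{p-1}\varphi$, and recall that $Az=f(v)$ in $B_R$. This gives
\[
|X|\le\int f(v)\,|\Phi'(v)^{p-1}-1|\,\varphi\,dx+2\int_{\R^{2N}}|e(x,y)|\,\varphi(x)\,d\mu,
\]
where $e=\overline{\Phi(v)}^{\,p-1}-\Phi'(v(x))^{p-1}\bar v^{\,p-1}$. The first integrand vanishes unless $\ell\le v\le2\ell$, and there it is at most $C\tau\ell^{q-p}v^{p-2}\varphi\le C\tau r^{-ps}v^{p-2}\varphi$. As for the second, $e=0$ where $\bar v=0$, and elsewhere
\[
|e|\le C\tau|\bar v|^{p-1}\Big|\frac{\overline{\phi(v)}}{\bar v}-\phi'(v(x))\Big|.
\]
We claim that, whenever $\varphi(x)>0$,
\begin{equation}\label{e}
\int_{\R^N}\frac{|e(x,y)|}{|x-y|^{N+ps}}\,dy\le C\tau\,v(x)^{p-2}r^{-ps}.
\end{equation}
If $|x|\le r/2$, then $v(x)\ge4\ell$, and $e=0$ unless $v(y)<2\ell$. In that case $|x-y|\ge r/2$ and $\bar v\simeq v(x)$, so that $|e|\le C\tau v(x)^{p-2}$ and \eqref{e} follows. If $r/2\le|x|\le Kr/2$, then $v(x)\simeq\ell$ and
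\[
|e|\le C\tau\min\{\ell^{-2}|\bar v|^p,\ \ell^{-1}|\bar v|^{p-1}\}.
\]
For $|x-y|<r/16$ we use the first bound, \eqref{reg} and $\gamma>s$. For $|x-y|\ge r/16$ we use the second bound and $v(y)^{p-1}\le C|y|^{ps-N}$. Each part contributes at most $C\tau\ell^{p-2}r^{-ps}$, which proves \eqref{e}. Hence
\begin{equation}\label{Xup}
|X|\le C_2\,\tau\,r^{-ps}\int v^{p-2}\varphi\,dx.
\end{equation}

Now let $\tau=(c_1T(w_+)-C_1T(w_-))/C_3$, where the constant $C_3>C_2$ is so large that $\tau\le|h|_\infty$. If $\tau\le0$, then $w\ge\tau$ in $B_r$ trivially. If $\tau>0$, then \eqref{Xlow} and \eqref{Xup} force $\varphi=0$, and again $w\ge\tau$ in $B_r$.
\end{proof}

\noindent{\em Proof of Theorem \ref{apriori}.} Apply Lemma \ref{growth} with $w=h$ and $r=\theta'd$. By Lemma \ref{hbound},
\begin{equation}\label{hpos}
k_n:=d_n^\beta\inf_{B_1}h_n\ge c.
\end{equation}
Next fix $r\ge1$ and $L\ge2K$. Apply Lemma \ref{growth} to $h-\inf_{B_{Lr}}h$ and to $\sup_{B_{Lr}}h-h$, and add the results. The two functions are nonnegative in $B_{Lr}$ and their sum is $\osc_{B_{Lr}}h$, so
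\[
\osc_{B_{Lr}}h-\osc_{B_r}h\ge c\osc_{B_{Lr}}h-CL^{-ps}d^{-\beta}.
\]
The bounded function $\vartheta(r)=\limsup_nd_n^\beta\osc_{B_r}h_n$ thus satisfies $\vartheta(r)\le(1-c)\vartheta(Lr)+CL^{-ps}$, where we may assume $c<1$. Taking the supremum over $r$ and letting $L\to\infty$, we find $\vartheta=0$. Hence
\begin{equation}\label{const}
d_n^\beta h_n-k_n\to0\quad\text{locally uniformly},\qquad|d_n^\beta h_n-k_n|\le C\quad\text{in $\R^N$}.
\end{equation}

Set $G=-x\cdot\nabla g-(N-\alpha)g$. We claim that
\begin{equation}\label{poh}
\int zG\,dx=0,\qquad\int vG\,dx\ge0.
\end{equation}
Let $\mathcal W(g)=\max_w\big(\int gw-[w]^p/p\big)=\frac{p-1}p\int gz$ and $g_t=g(\cdot/t)$. Since $\mathcal Pg_t=t^\kappa z(\cdot/t)$, using $z$ as a competitor we get
\[
t^{N+\kappa}\mathcal W(g)=\mathcal W(g_t)\ge\mathcal W(g)+\int(g_t-g)z\,dx\qquad\text{for all $t>0$}.
\]
Equality holds at $t=1$, so the derivatives there agree. As $(N+\kappa)(p-1)/p=N-\alpha$, this is the first relation in \eqref{poh}. For the second we integrate by parts twice:
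\[
\int vG\,dx=\int\chi f(v)(\alpha v+x\cdot\nabla v)\,dx=\alpha\int\chi\big(vf(v)-qF(v)\big)dx-\int F(v)\,x\cdot\nabla\chi\,dx.
\]
This is nonnegative by \eqref{adm} and because $x\cdot\nabla\chi\le0$.

By \eqref{poh} we have $\int h_nG_n\le0$. On the other hand $\int G_n=\alpha\int g_n\ge c$, so \eqref{gtail}, \eqref{hpos} and \eqref{const} give
\[
d_n^\beta\int h_nG_n\,dx=k_n\int G_n\,dx+o(1)\ge c+o(1).
\]
This contradiction proves the theorem.\qed

\section{The case $p\le p_c$}

In this section $1<p\le p_c$. Since $\Omega$ is $C^{1,1}$, we can fix $\delta>0$ such that the inclusions
\[
\Omega^-:=\{x:\dist(x,\Omega^c)\ge3\delta\}\ \subset\ \Omega\ \subset\ \Omega^+:=\{x:\dist(x,\Omega)\le3\delta\}
\]
are homotopy equivalences. Fix also $x_0$ with $\dist(x_0,\Omega^c)=\delta$. For $x\in\Omega^-$ the balls $B_\delta(x)$ and $B_\delta(x_0)$ are disjoint and contained in $\Omega$. On the open set $\mathcal O=\{u\in W^{s,p}_0(\Omega):u_+\ne0\}$ we consider the $C^1$ functionals
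\[
J_\eps(u)=\frac{[u]^p}{|u_+|_{q-\eps}^p},\qquad J=J_0.
\]
Recall that $1-p/q=ps/N$. The next lemma is the only place where $p\le p_c$, rather than $p\le2$, is needed.

\begin{lemma}[Interaction of the cores]\label{cone}
There are $E_1<2^{\frac{ps}N}\S$ and a nonzero radial function $0\le\phi\in W^{s,p}_0(B_\delta)$ such that
\[
J\big(a\,\phi(\cdot-x)+b\,\phi(\cdot-x_0)\big)<E_1\qquad\text{for all $x\in\Omega^-$ and $a,b\ge0$ with $a^q+b^q=1$}.
\]
\end{lemma}

\begin{proof}
For large $R$ let $U_R=(U-U(R))_+$. By \eqref{U}, $U^{q-1}$ is integrable, and
\[
[U_R]\le[U],\qquad|U_R|_q^q\ge|U|_q^q-qU(R)\int U^{q-1}\ge|U|_q^q-CR^{-\beta}.
\]
The function $\phi(y)=(R/\delta)^\alpha U_R(Ry/\delta)$ thus belongs to $W^{s,p}_0(B_\delta)$ and satisfies $J(\phi)\le\S+CR^{-\beta}$. Moreover $U_R\ge U/2$ in $B_{cR}$. Keeping only the pairs with $|y'|<|y|$ and rescaling, we get
\begin{equation}\label{gain}
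\int_{\R^{2N}}\min\{\phi(y),\phi(y')\}^p\,dy\,dy'\ge cR^{-N-ps}\int_1^{cR}\rho^{N+ps-\beta}\,\frac{d\rho}\rho\ge cR^{-\beta}\log R,
\end{equation}
where the last step uses $\beta\ge N+ps$, see \eqref{pc}.

If $u_1,u_2\ge0$ and $u_1u_2=0$, then
\begin{equation}\label{split}
[u_1+u_2]^p=[u_1]^p+[u_2]^p-2\int_{\R^{2N}}\frac{\Theta(u_1(y),u_2(y'))}{|y-y'|^{N+ps}}\,dy\,dy',
\end{equation}
where $\Theta(t,t')=t^p+t'^p-|t-t'|^p\ge\min\{t,t'\}^p$. We apply this to the two summands of $u=a\phi(\cdot-x)+b\phi(\cdot-x_0)$. Since $|u|_q=|\phi|_q\le|U|_q$ and $\Omega$ is bounded, \eqref{gain} gives
\[
J(u)\le(a^p+b^p)(\S+CR^{-\beta})-c\min\{a,b\}^pR^{-\beta}\log R.
\]
Now $a^p+b^p\le2^{ps/N}$, with equality only for $a=b=2^{-1/q}>1/2$. If $\min\{a,b\}\le1/2$, then $a^p+b^p\le2^{ps/N}-c$. If $\min\{a,b\}\ge1/2$, the logarithmic term dominates the error $CR^{-\beta}$. So for $R$ large the supremum of $J(u)$ is less than $2^{ps/N}\S$.
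\end{proof}

Fix $E_2$ with $E_1<E_2<2^{ps/N}\S$. By H\"older's inequality,
\begin{equation}\label{incl}
\{J_\eps\le E_1\}\subset\{J\le E_2\}\qquad\text{for small $\eps$}.
\end{equation}
We measure concentration by a smoothed median height. Let $\omega(t)=\frac{t-1}{t+1}$ and $\omega_1(t)=t\omega'(t)=\frac{2t}{(1+t)^2}$. For $u\in\mathcal O$ let $m=m(u)>0$ be the unique solution of
\[
\int_\Omega u_+^q\,\omega(u_+/m)\,dx=0,
\]
and set
\[
H(u)=\log\frac{m(u)}{|u_+|_q},\qquad\mathcal D(u)=|u_+|_q^{-q}\int_\Omega u_+^q\,\omega_1(u_+/m)\,dx.
\]
Both are $0$-homogeneous. By the implicit function theorem $H\in C^1(\mathcal O)$, and when $|u_+|_q=1$,
\begin{equation}\label{dH}
H'(u)=\frac{d}{dt}\Big[t^q\Big(\frac{\omega(t/m)}{\mathcal D(u)}-\frac1q\Big)\Big]_{t=u_+}.
\end{equation}
The definition of $m$ can also be written as the equality in
\begin{equation}\label{median}
|u_+|_q^q=\int_\Omega\frac{2m\,u_+^q}{u_++m}\,dx\le2m\int_\Omega u_+^{q-1}dx.
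\end{equation}

\begin{lemma}\label{bar}
We have $\mathcal D\ge c$ on $\{J\le E_2\}$. Moreover there are $H_0\in\R$ and a continuous map
\[
\mathbf b:\{J\le E_2,\ H\ge H_0\}\to\Omega^+
\]
such that $\mathbf b(u)=x$ whenever $u$ is radial about $x$.
\end{lemma}

\begin{proof}
Since $[u_+]\le[u]$, it suffices to consider $u\ge0$ with $|u|_q=1$.

Suppose that $J(u_n)\le E_2$ and $\mathcal D(u_n)\to0$, and let $m_n=m(u_n)$. If $L_n\to\infty$ slowly enough, the integral of $u_n^q$ over $\{m_n/L_n\le u_n\le L_nm_n\}$ tends to $0$. By the definition of $m_n$, its integrals over $\{u_n<m_n/L_n\}$ and over $\{u_n>L_nm_n\}$ then both tend to $1/2$. Therefore
\[
E_2\ge[u_n]^p\ge[\min\{u_n,m_n\}]^p+[(u_n-m_n)_+]^p\ge2^{1-p/q}\,\S-o(1),
\]
a contradiction.

Suppose now that $J(u_n)\le E_2$ and $m_n\to\infty$. Take a subsequence as in \eqref{CC}, with $u_n\to u$ a.e. The numbers $|u|_q^q$ and $\nu_j$ add up to $1$. If they were all at most $1/2$, \eqref{CC} would give $E_2\ge2^{1-p/q}\S$. Fatou's lemma in \eqref{median} shows that $|u|_q^q\le1/2$, so $\nu_j>1/2$ for some $j$. It follows that there is $H_0$ such that, if $J(u)\le E_2$ and $H(u)\ge H_0$, the continuous function
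\[
\pi_u(y)=\Big(\int_{B_\delta(y)}u^q\,dx-\frac12\Big)_+
\]
is not identically zero. The set $\{\pi_u>0\}$ has diameter at most $2\delta$ and lies within distance $\delta$ of $\Omega$. Hence $\mathbf b(u)=\int y\,\pi_u\,dy\big/\int\pi_u\,dy$ has the required properties.
\end{proof}

\begin{lemma}\label{compact}
There are $\eta>0$ and $H_*\in\R$ with the following property. Let $0\le\eps_n\to0$, $\tau_n\in[0,\eta]$ and $u_n\in\mathcal O$ satisfy
\[
|(u_n)_+|_q=1,\qquad J_{\eps_n}(u_n)\le E_1,\qquad\sup_nH(u_n)<\infty,\qquad J_{\eps_n}'(u_n)-\tau_nH'(u_n)\to0.
\]
Then a subsequence converges strongly to some $u\in\mathcal O$ with $H(u)<H_*$.
\end{lemma}

\begin{proof}
Let $\Lambda=E_1^{N/ps}<2\S^{N/ps}$, and let $\eta_0,C_0$ be given by Theorem \ref{apriori}. In this proof $C$ does not depend on $\eta$ or on the sequence. Put $r_n=q-\eps_n$. We have $\S/E_1\le|(u_n)_+|_{r_n}^p\le1+o(1)$, so the numbers $a_n=[u_n]^p|(u_n)_+|_{r_n}^{-r_n}$ lie between $1/C$ and $C$ for large $n$. The functions $w_n=a_n^{1/(r_n-p)}u_n$ satisfy
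\begin{equation}\label{wn}
[w_n]^p=J_{\eps_n}(u_n)^{\frac{r_n}{r_n-p}}\le\Lambda+o(1).
\end{equation}
By \eqref{dH}, \eqref{incl} and Lemma \ref{bar}, we also have $Aw_n-f_n((w_n)_+)\to0$, where $f_n=F_n'$ and
\[
F_n(t)=\frac{t^{r_n}}{r_n}+t^q\big(b_n\,\omega(t/m_n)-b_n'\big),\qquad0\le b_n,b_n'\le C\eta,\qquad m_n=m(w_n).
\]
The $m_n$ are bounded by hypothesis, and bounded away from zero by \eqref{median}. Along a subsequence $(b_n,b_n',m_n)\to(b,b',m)$, and $w_n\to w$ weakly and a.e. By \eqref{median} and Vitali's theorem, $w_+\ne0$. In the limit $Aw=f(w_+)$ in $\Omega$, where $f=F'$ and
\[
F(t)=t^q\big(1/q-b'+b\,\omega(t/m)\big).
\]
Testing with $w_-$ shows that $w\ge0$. Since $F(t)/t^q$ is nondecreasing, $f$ is $\eta_0$-admissible if $\eta$ is small. Theorem \ref{apriori} then gives $m(w)\le|w|_\infty\le C_0$. Also $\S|w|_q^p\le[w]^p\le2|w|_q^q$. Hence $H(w)<H_*$ for a constant $H_*$ depending only on $C_0,N,s,p$.

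It remains to prove strong convergence. Apply Fatou's lemma on $\Omega$ to the nonnegative functions $1+(1+C\eta)|w_n|^q-(w_n)_+f_n((w_n)_+)$. Using the equations and \eqref{BL}, we find
\[
[w_n-w]^p\le(1+C\eta)|w_n-w|_q^q+o(1),\qquad\text{and also}\qquad[w]^p\le(1+C\eta)|w|_q^q.
\]
If $w_n$ does not converge strongly, then Sobolev's inequality, \eqref{BL} and \eqref{wn} yield
\[
\Lambda\ge2(1+C\eta)^{-\frac p{q-p}}\,\S^{\frac N{ps}},
\]
which is false for small $\eta$.
\end{proof}

\noindent{\em Proof of Theorem \ref{main}.} Let $\zeta\in C^1(\R)$ satisfy $0\le\zeta'\le1$, $\zeta=0$ on $(-\infty,H_*]$ and $\zeta(t)\to\infty$ as $t\to\infty$. Choose $H_1$ with $\eta\zeta(H_1)=\eta\zeta(H_0)+E_1$.

Replacing $\phi$ by $\phi(\cdot/\rho)$, $\rho<1$, leaves $J$ unchanged and increases $H$ by $\alpha\log(1/\rho)$. Fix $\rho$ so small that $H(\phi((\cdot-x)/\rho))\ge H_1$. For $x\in\Omega^-$, first dilate $\phi((\cdot-x)/\rho)$ to $\phi(\cdot-x)$, and then follow the path of Lemma \ref{cone}. This defines a continuous map
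\[
\Gamma:\Omega^-\times[0,1]\to\{J<E_1\},\qquad\Gamma(x,0)=\phi\Big(\frac{\cdot-x}\rho\Big),\qquad\Gamma(x,1)=\phi(\cdot-x_0).
\]
Its image is compact, so it lies in $\{J_\eps\le E_1\}$ for small $\eps>0$. Fix such an $\eps$, for which \eqref{incl} also holds, and let
\[
\mathcal J=J_\eps-\eta\,\zeta(H),\qquad Z=\{J_\eps\le E_1,\ H\le H_1\}.
\]
We claim that
\begin{equation}\label{inf}
\inf\big\{|u_+|_q\,\|J_\eps'(u)-\tau H'(u)\|:\ u\in Z,\ 0\le\tau\le\eta\zeta'(H(u))\big\}=0.
\end{equation}

Suppose that the infimum is $2\sigma>0$. For $u\in Z$, the segment joining $J_\eps'(u)$ to $\mathcal J'(u)$ is at distance at least $2\sigma/|u_+|_q$ from the origin. By separation and reflexivity there is $\xi$ with $[\xi]<|u_+|_q$, $J_\eps'(u)\xi<-\sigma$ and $\mathcal J'(u)\xi<-\sigma$. These inequalities persist near $u$. Using the zero vector on $\mathcal O\setminus Z$ and a partition of unity, we obtain a locally Lipschitz vector field $X$ on $\mathcal O$ with
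\[
[X(u)]\le|u_+|_q,\qquad J_\eps'X\le0\ \text{ and }\ \mathcal J'X\le0\ \text{ on $\mathcal O$},\qquad\mathcal J'X\le-\sigma\ \text{ on $Z$}.
\]
By the first bound, $|u_+|_q$ varies at most exponentially along trajectories. So the flow $\Psi_t$ of $X$ is defined on $\mathcal O$ for all $t\ge0$, and it preserves $\{J_\eps\le E_1\}$.

If a trajectory in this set has $H\ge H_1$ at some time, then $\mathcal J\le-\eta\zeta(H_0)$ from that time on, and hence $H\ge H_0$. Moreover $\mathcal J$ is bounded below on $Z$ and bounded above on the image of $\Gamma$. So there is $T$ such that every trajectory starting from that image leaves $Z$ before time $T$. By Lemma \ref{bar}, the maps
\[
\mathbf b\big(\Psi_t(\Gamma(x,0))\big),\quad0\le t\le T,\qquad\text{and}\qquad\mathbf b\big(\Psi_T(\Gamma(x,t))\big),\quad0\le t\le1,
\]
are then well defined and continuous. Together they form a homotopy from the inclusion $\Omega^-\to\Omega^+$ to a constant map. This inclusion is a homotopy equivalence, so $\Omega$ is contractible, against our assumption. This proves \eqref{inf}.

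By Lemma \ref{compact} and an argument by contradiction, there is $\sigma_0>0$ such that, for all small $\eps$, the conditions
\[
u\in Z,\qquad|u_+|_q=1,\qquad0\le\tau\le\eta,\qquad\|J_\eps'(u)-\tau H'(u)\|\le\sigma_0
\]
imply $H(u)<H_*$, and so $\zeta'(H(u))=0$. A normalized minimizing sequence for \eqref{inf} therefore has $\tau=0$ eventually, and is a bounded Palais--Smale sequence for $J_\eps$. Since $W^{s,p}_0(\Omega)$ is uniformly convex and compactly embedded in $L^{q-\eps}(\Omega)$, a subsequence converges strongly to a critical point $\tilde u_\eps\in Z$ of $J_\eps$. It is nonnegative, hence positive in $\Omega$, and
\[
u_\eps=\big([\tilde u_\eps]^p\,|\tilde u_\eps|_{q-\eps}^{\eps-q}\big)^{\frac1{q-\eps-p}}\,\tilde u_\eps
\]
solves \eqref{prob}.

Finally let $\eps_n\to0$ and apply Lemma \ref{compact} to $\tilde u_{\eps_n}$ with $\tau_n=0$. In its proof we now have $w_n=u_{\eps_n}$ and $b=b'=0$. So a subsequence of $u_{\eps_n}$ converges strongly to a solution $u$ of \eqref{prob} with $\eps=0$, and
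\[
\S^{\frac N{ps}}\le[u]^p\le E_1^{\frac N{ps}}<2\S^{\frac N{ps}}.
\]
The first inequality is strict. Otherwise $u$ would be a Sobolev extremal in $\R^N$ vanishing outside $\Omega$, contrary to the strong maximum principle. Since $I_0(u)=\frac sN[u]^p$, the proof is complete.\qed

\section{The case $p>p_c$}

By \eqref{pc}, the condition $p>p_c$ says exactly that \eqref{hopf} holds with $r=p/2$. This allows us to control the interaction between two balls by the behaviour of the solution at their boundaries.

\vskip4pt
\noindent{\em Proof of Theorem \ref{sharp}.} Let $\Omega=B_1(a_1)\cup B_1(a_2)$ with $R=|a_1-a_2|\ge4$, and suppose that $u$ solves \eqref{prob} with $\eps=0$. Then $u$ is bounded, and Lemma \ref{inward} applies in case (b). Put
\[
Y=\int_\Omega u^{p/2}\,dx\in(0,\infty).
\]
Below, $c$ and $C$ depend only on $N,s,p$. By \eqref{split} and scaling, with $\lambda=1-t$,
\[
[u_t]^p=[u^{(1)}]^p+[u^{(2)}]^p-2\int_{B_1\times B_1}\frac{\lambda^{N+ps}\,\Theta(u^{(1)}(x),u^{(2)}(y))}{|a_1-a_2+\lambda(x-y)|^{N+ps}}\,dx\,dy.
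\]
For $a\ge b\ge0$ and $p\le2$ we have $0\le\Theta(a,b)\le(p+1)a^{p-1}b\le3(ab)^{p/2}$. Therefore
\begin{equation}\label{up}
[u_t]^p-[u]^p\le C\,t\,R^{-N-ps}\,Y^2.
\end{equation}

For $\xi\in\partial B_1$ let $\psi_i(\xi)=\liminf_{\tau\downarrow0}\tau^{-s}u^{(i)}((1-\tau)\xi)$. Given $y\in B_1\setminus\{0\}$, apply \eqref{hopf} with $r=p/2$ in the ball of center $y$ and radius $\rho(y)=1-|y|\le1$. This ball touches $\partial B_1$ at $y/|y|$, and we get
\[
\psi_i(y/|y|)^{p/2}\ge c\,\rho(y)^{-N}\int_{B_{\rho(y)/2}(y)}(u^{(i)})^{p/2}\,dx.
\]
If $|x-y|<\rho(x)/4$, then $\rho(y)\simeq\rho(x)$ and $x\in B_{\rho(y)/2}(y)$. Integrating over $y\in B_1$ and using Fubini's theorem, we obtain $\int_{\partial B_1}\psi_i^{p/2}\ge c\int_{B_1}(u^{(i)})^{p/2}$. By Fatou's lemma and the Cauchy--Schwarz inequality,
\begin{equation}\label{low}
\liminf_{t\downarrow0}\frac1t\int_{\{0<{\rm d}<t\}}\frac{u^p}{{\rm d}^{ps}}\,dx\ge\sum_{i=1}^2\int_{\partial B_1}\psi_i^p\ge c\,Y^2.
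\end{equation}
Lemma \ref{inward}, \eqref{up} and \eqref{low} give $cY^2\le CR^{-N-ps}Y^2$. Hence $R$ is bounded by a constant depending only on $N,s,p$.\qed

\end{document}
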